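\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{observation}{Observation}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\wit}{\mathrm{wit}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dynamic Geometric Hitting Set for Half-Planes and Line-Constrained Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $P$ be a set of points and $H$ a set of half-planes, both subject to insertions and deletions, with at most $n$ objects in total. The dynamic half-plane hitting set problem is to maintain a small subset of $P$ that meets every half-plane of $H$. The best previous data structure maintains a constant-factor approximation in $O(n^{17/23+\delta})$ randomized amortized update time. We reduce the update time to polylogarithmic: we maintain a hitting set of size at most $\min\{2\,\opt,(1+\eps)\opt+2\}$ deterministically, in $O(\eps^{-1}\log^6 n)$ worst-case time. If all half-planes are lower ones, the size is at most $(1+\eps)\opt$, and the exact optimum can be maintained in $O(\sqrt n\log^5 n)$ worst-case time. The last two results also hold for hitting set and coverage with disks centered on a line. Under the online matrix-vector conjecture, neither the exponent of $n$ in the exact bound nor the exponent of $1/\eps$ in the approximate bound can be improved.
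\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of points and $H$ a set of closed half-planes in the plane. A point {\em hits} the half-planes that contain it, and a {\em hitting set} is a subset of $P$ that hits every member of $H$. We write $\opt$ for the smallest size of a hitting set, with $\opt=\infty$ if there is none. In the {\em dynamic} problem, points and half-planes are inserted and deleted, and $|P|+|H|\le n$ at all times. One update may change an optimal solution completely, so a data structure holds its solution implicitly and gives access to it through queries.

Chan, He, Suri, and Xue~\cite{CHSX} raised the prospect of polylogarithmic update times for geometric covering problems and attained it for intervals. For half-planes, they obtained an $O(1)$-approximation in $O(n^{17/23+\delta})$ randomized amortized time, for any constant $\delta>0$. To our knowledge this has remained the best bound for half-plane hitting set. We also know of no sublinear bound for an exact or $(1+\eps)$-approximate solution, even in the {\em lower-only case}, where each half-plane lies below its bounding line. We show that polylogarithmic time suffices for approximation. We also determine the update time of the exact lower-only problem, up to subpolynomial factors and under a standard conjecture.

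\subsection{Related work}

In the static setting, Liu and Wang~\cite{LW24} gave a near-linear time hitting set algorithm for {\em line-constrained disks}, i.e., disks whose centers lie on a common line. They prune points by an exchange argument, after which a one-dimensional problem remains. Their idea is our starting point. Wang and Xue~\cite{WX} solved the lower-only half-plane problem in $O(n\log n)$ time, and Liu and Wang~\cite{LW25} obtained the same bound for hitting arbitrary half-planes. Both algorithms also end with a one-dimensional problem.

Dynamic hitting set and its companion, {\em coverage} (choose few ranges whose union contains $P$), were introduced in the geometric setting by Agarwal et al.~\cite{ACSXX}, who treated intervals and unit squares. Chan and He~\cite{CH} handled arbitrary squares. They also showed how to maintain a constant-factor estimate of $\opt$ for disks and three-dimensional half-spaces in $O(n^{12/13+\delta})$ time. Besides the half-plane bound above, Chan et al.~\cite{CHSX} obtained a $(1+\eps)$-approximation for interval coverage in $O(\eps^{-1}\log^3 n)$ amortized time. Khan et al.~\cite{KLRSW} studied axis-parallel boxes. On the exact side, Gawrychowski and Pokorski~\cite{GP} maintain the optimum of interval scheduling in $O(n^{1/3}\log^{O(1)}n)$ amortized time.

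\subsection{Our result}

For the lower-only case, we maintain a $(1+\eps)$-approximate hitting set in $O(\eps^{-1}\log^6 n)$ time per update (Theorem~\ref{thm:approx}), and the exact value of $\opt$ in $O(\sqrt n\log^5 n)$ time per update (Theorem~\ref{thm:exact}). For arbitrary half-planes, the same update times give size at most $\min\{2\,\opt,(1+\eps)\opt+2\}$ and additive error $2$, respectively (Corollaries~\ref{cor:general} and~\ref{cor:general2}). All algorithms are deterministic and all bounds are worst-case. We have not tried to optimize the logarithmic factors.

\paragraph{\bf Our approach.}
The exchange argument of Liu and Wang~\cite[Observation~2]{LW24} concerns a point $p$ outside a disk that contains a point on each side of $p$. Of the disks hit by $p$, those that come earlier in the left-to-right order can be handed to the left point, and the others to the right point. Hence $p$ is never needed. The set of points pruned in this way is too unstable to maintain, because one update can change it in $\Omega(n)$ places.

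We therefore prune locally. We store the points and the half-planes in two search trees, and regard each pair of nodes, one from each tree, as a subproblem. With the lower common tangent of two sibling point sets in the role of the disk, the exchange argument discards one of the two sets, unless the slope of the tangent lies within the slope range of the half-planes. The dual argument discards half-planes. The key fact is that each node belongs to only $O(\log n)$ pairs in which nothing can be discarded. We store answers only for these {\em critical} pairs, and an update affects $O(\log^2 n)$ of them.

Several other ingredients are known. Each of our two trees is a hull tree in the style of Overmars and van Leeuwen~\cite{OvL}. The one-dimensional description of optimal solutions (Lemma~\ref{lem:runs}) appears in~\cite{WX,LW25}. Solving subproblems with small optimum exactly, and adding up the others, is the strategy of~\cite{ACSXX,CHSX}. Shortcutting a greedy algorithm inside blocks is used in~\cite{GP}.

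\paragraph{\bf Line-constrained disks and coverage.}
Suppose that the disk centers lie on the $x$-axis. A point $(a,b)$ lies in the disk with center $(c,0)$ and radius $\rho$ if and only if the point $(a,a^2+b^2)$ lies in the lower half-plane $y\le 2cx+\rho^2-c^2$. This standard lifting turns line-constrained disks of arbitrary radii into lower half-planes. Next, $(a,b)$ lies in $y\le sx+c$ if and only if $(s,-c)$ lies in $y\le ax-b$. This duality turns lower-only coverage into lower-only hitting set. Both maps act on one object at a time. So Theorems~\ref{thm:approx} and~\ref{thm:exact} also hold for lower-only coverage, and for hitting set and coverage with line-constrained disks. Coverage by a mixture of upper and lower half-planes is a different problem, which we do not address.

\paragraph{\bf Lower bounds.}
Under the online matrix-vector (OMv) conjecture~\cite{HKNS}, maintaining $\opt$ for lower half-planes requires $n^{1/2-o(1)}$ time per operation, even with a constant additive error, and the linear dependence on $1/\eps$ is necessary (Theorem~\ref{thm:lower}). Thus the static problem is essentially one-dimensional, but its exact dynamic version is harder than dynamic interval scheduling. For arbitrary half-planes, two further reductions explain the error terms. With polylogarithmic update time, any ratio below $2$ would solve Hopcroft's problem in near-linear time. An exact structure with update time $O(n^{1-\delta})$ would answer orthogonal vector queries in truly sublinear time (Proposition~\ref{prop:general}).

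\paragraph{\bf Outline.}
Section~\ref{sec:pre} sets up notation. Section~\ref{sec:algo} describes the approximation algorithm, Section~\ref{sec:correct} proves it correct, and Section~\ref{sec:implement} implements it. Section~\ref{sec:exact} gives the exact algorithm, and Section~\ref{sec:lower} the lower bounds.

\section{Preliminaries}
\label{sec:pre}

We use the real RAM. On integer inputs of $O(\log n)$ bits, our algorithms also run on the word RAM within the same bounds. We assume that no bounding line is vertical, and that the bound $n$ is known in advance. The latter assumption can be removed by global rebuilding~\cite{Ov}.

As in~\cite{ACSXX,CHSX}, the maintained solution is a multiset of points, and its size counts multiplicities. A {\em size query} returns this size, a {\em reporting query} lists the solution, and a {\em membership query} returns the multiplicity of a given point.

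Unless stated otherwise, all half-planes are lower ones. We identify a half-plane with its bounding line $h$, and write $s(h)$ for its slope and $h(x)$ for its height at $x$. So $p$ hits $h$ if and only if $y(p)\le h(x(p))$. Among points with equal $x$-coordinate only a lowest one matters, and the same holds for parallel lines. We keep each such group in a balanced search tree and pass only one lowest member to the main structure. An update then causes at most two updates of the main structure. We may therefore assume that the points have distinct $x$-coordinates and the lines have distinct slopes.

For $Q\subseteq P$ and $G\subseteq H$, let $\tau(Q,G)$ be the smallest size of a subset of $Q$ that hits all lines of $G$, or $\infty$ if there is none.

\paragraph{\bf Runs.}
Order $H$ by increasing slope. A {\em run} is a set of consecutive lines in this order. A run is {\em $Q$-simple} if a single point of $Q$ hits all its lines. We include a proof of the following known fact~\cite{WX,LW25}.

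\begin{lemma}\label{lem:runs}
If $G$ is a nonempty run and $\tau(Q,G)<\infty$, then $\tau(Q,G)$ is the smallest number of $Q$-simple runs into which $G$ can be partitioned.
\end{lemma}
\begin{proof}
A partition into $k$ such runs gives a hitting set of at most $k$ points. Conversely, let $Q^*\subseteq Q$ be a smallest set that hits $G$. Assign each $h\in G$ to a point $q(h)\in Q^*$ that minimizes $y(q)-s(h)x(q)$. Since some point of $Q^*$ hits $h$, so does $q(h)$. For two lines $h,h'\in G$, adding the two minimality inequalities gives
\[
\bigl(s(h')-s(h)\bigr)\bigl(x(q(h'))-x(q(h))\bigr)\ge 0 .
\]
So $q(h)$ never moves to the left as the slope increases, and the lines assigned to any one point form a run. \qed
\end{proof}

For $h\in H$, let $\nxt_Q(h)$ be the first line $g$, at or after $h$, such that the run from $h$ to $g$ inclusive is not $Q$-simple. If there is no such line, $\nxt_Q(h)$ is a sentinel that follows all lines. The {\em greedy algorithm} for $(Q,G)$ starts at the first line of the run $G$ and repeatedly moves from $h$ to $\nxt_Q(h)$ until it leaves $G$. Each step records a point that hits the lines passed over. If $\nxt_Q(h)=h$, then no point of $Q$ hits $h$, and the algorithm is {\em stuck}.

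Every nonempty subrun of a simple run is simple. Hence no partition into simple runs ever gets ahead of the greedy one. Also, cutting a partition at one more place adds at most one part. Lemma~\ref{lem:runs} thus gives the following.

\begin{observation}\label{obs:greedy}
Let $G$ be a nonempty run. If $\tau(Q,G)=\infty$, the greedy algorithm for $(Q,G)$ gets stuck. Otherwise it finishes in exactly $\tau(Q,G)$ steps, and whenever $G$ is split into two nonempty runs $G_1$ and $G_2$, we have $\tau(Q,G_1)+\tau(Q,G_2)\le\tau(Q,G)+1$.
\end{observation}

\paragraph{\bf The two trees.}
We assume that $P$ and $H$ are nonempty, as the other cases are trivial. Let $T_P$ be a binary tree whose leaves are the points in $x$-order, and $T_H$ a binary tree whose leaves are the lines in slope order. Both are weight-balanced~\cite{NR}. Their heights are at most some $\eta=O(\log n)$, and an update changes the subtrees of $O(\log n)$ nodes. We write $v_L$ and $v_R$ for the children of a node $v$, and $\hgt(v)$ for its height.

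For $u\in T_P$, let $P_u$ be the set of points in its subtree, and let $x_{\min}(u)$ and $x_{\max}(u)$ be their extreme $x$-coordinates. For $w\in T_H$, define $H_w$ and the extreme slopes $s_{\min}(w)$ and $s_{\max}(w)$ in the same way. Let
\[
F_u(s)=\min_{p\in P_u}\bigl(y(p)-s\,x(p)\bigr),\qquad E_w(x)=\min_{h\in H_w}h(x).
\]
For an internal node $u$, the function $F_{u_L}-F_{u_R}$ is piecewise linear, and all its finitely many pieces have positive slope. So it has a unique zero $\beta(u)$, which is the slope of the lower common tangent of $P_{u_L}$ and $P_{u_R}$. Likewise, for an internal node $w$, the function $E_{w_L}-E_{w_R}$ is strictly decreasing and has a unique zero $\xi(w)$. We have $E_w(x)=E_{w_R}(x)$ for $x\le\xi(w)$, and $E_w(x)=E_{w_L}(x)$ for $x\ge \xi(w)$. Each node stores its two extreme values and its number of leaves, and each internal node stores $\beta$ or $\xi$.

\section{The algorithm description}
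\label{sec:algo}

A {\em pair} $(u,w)$ consists of a node $u\in T_P$ and a node $w\in T_H$. It represents the problem of hitting $H_w$ with points of $P_u$. We abbreviate $\tau(P_u,H_w)$ to $\tau(u,w)$.

\begin{definition}\label{def:rules}
The {\em pruning rules} for a pair $(u,w)$ are the following.
\begin{enumerate}
\item If $u$ is internal and $\beta(u)\ge s_{\max}(w)$, replace $u$ by $u_L$.
\item If $u$ is internal and $\beta(u)\le s_{\min}(w)$, replace $u$ by $u_R$.
\item If $w$ is internal and $\xi(w)\ge x_{\max}(u)$, replace $w$ by $w_R$.
\item If $w$ is internal and $\xi(w)\le x_{\min}(u)$, replace $w$ by $w_L$.
\end{enumerate}
We denote by $\core(u,w)$ the pair reached by applying the first applicable rule for as long as there is one.
\end{definition}

\begin{definition}\label{def:critical}
A pair $(u,w)$ is {\em critical} if both nodes are internal and
\[
s_{\min}(w)<\beta(u)<s_{\max}(w)\qquad\text{and}\qquad x_{\min}(u)<\xi(w)<x_{\max}(u).
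\]
\end{definition}

If exactly one of $u$ and $w$ is a leaf, some rule applies, because the two extreme values of a leaf coincide. Hence $\core(u,w)$ is either a critical pair or a pair of leaves. It is found in $O(\log n)$ time.

\paragraph{\bf Algorithm description.}
Let $K=\lceil 2\eta/\eps\rceil$. We associate two objects with every pair. The {\em witness} $\wit(u,w)$ is a point of $P_u$ that hits all of $H_w$, or {\em nil} if there is none. The {\em solution} $\sol(u,w)$ is a multiset of points of $P_u$ that hits $H_w$. Its size is denoted by $A(u,w)$, and $A(u,w)=\infty$ signals that there is no solution. They are computed as follows.

\begin{enumerate}
\item For a pair of leaves, test whether the point hits the line. If it does, it is both the witness and the solution. Otherwise the witness is nil and $A=\infty$.
\item For a pair to which a pruning rule applies, use the witness and the solution of its core.
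\item For a critical pair, let $\wit(u,w)$ be one of $\wit(u_L,w)$ and $\wit(u_R,w)$ that is not nil, or nil if both are. Then run the greedy algorithm for $(P_u,H_w)$ for at most $K$ steps. If it finishes, $\sol(u,w)$ is the {\em explicit} list of the recorded points. If it gets stuck, $A(u,w)=\infty$. Otherwise $\sol(u,w)$ is {\em composite}: it is the multiset union of $\sol(u,w_L)$ and $\sol(u,w_R)$, and we store only its size $A(u,w_L)+A(u,w_R)$.
\end{enumerate}

Data is stored for critical pairs only. The solution that we maintain is that of the pair of roots. Sections~\ref{sec:correct} and~\ref{sec:implement} prove the following two statements.

\begin{theorem}\label{thm:approx}
Let $0<\eps\le 1$. For points and lower half-planes under insertions and deletions, there is a deterministic data structure that maintains a hitting set of size at most $(1+\eps)\opt$, or reports that $\opt=\infty$. It uses $O(n\log^2 n)$ space and $O(\eps^{-1}\log^6 n)$ worst-case time per update. A size query takes $O(1)$ time, a membership query $O(\log^3 n)$ time, and a reporting query $O(\log n)$ time per reported point.
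\end{theorem}

\begin{corollary}\label{cor:general}
For arbitrary half-planes, a hitting set of size at most $\min\{2\,\opt,(1+\eps)\opt+2\}$ can be maintained within the bounds of Theorem~\ref{thm:approx}.
\end{corollary}

\section{Algorithm correctness}
\label{sec:correct}

We first show that pruning loses nothing, and then bound the error caused by composite solutions.

\subsection{Correctness of the pruning rules}

\begin{lemma}\label{lem:exchange}
Let $(u,w)$ be a pair.
\begin{enumerate}
\item If rule 1 or 2 applies, the retained child of $u$ has a point that hits every line of $H_w$ that is hit by some point of the discarded child.
\item If rule 3 or 4 applies, the retained child of $w$ has a line $g$ such that every point of $P_u$ that hits $g$ hits all lines of the discarded child.
\end{enumerate}
\end{lemma}
\begin{proof}
Reflection in the $y$-axis exchanges rules 1 and 2, and rules 3 and 4. So it suffices to consider rules 1 and 3.

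For rule 1, let $\beta=\beta(u)$, and let $a\in P_{u_L}$ attain $F_{u_L}(\beta)=F_{u_R}(\beta)$. Let $q\in P_{u_R}$, and let $h\in H_w$ have slope $s$, so that $s\le\beta$. Then
\[
\bigl(y(q)-sx(q)\bigr)-\bigl(y(a)-sx(a)\bigr)
=\bigl(y(q)-\beta x(q)-F_{u_R}(\beta)\bigr)+(\beta-s)\bigl(x(q)-x(a)\bigr)\ge 0 .
\]
So if $q$ hits $h$, then $a$ hits $h$.

For rule 3, let $\xi=\xi(w)$, and let $g\in H_{w_R}$ attain $E_{w_R}(\xi)=E_{w_L}(\xi)$. For $h\in H_{w_L}$ and $x\le\xi$,
\[
h(x)-g(x)=\bigl(h(\xi)-E_{w_L}(\xi)\bigr)+\bigl(s(g)-s(h)\bigr)(\xi-x)\ge 0 .
\]
Every $p\in P_u$ has $x(p)\le\xi$. So if $p$ hits $g$, then $p$ hits $h$. \qed
\end{proof}

Parts (a) and (c) of the next lemma will be needed for the exact algorithm.

\begin{lemma}\label{lem:core}
Let $(u',w')=\core(u,w)$.
\begin{enumerate}
\item[(a)] For every $G\subseteq H_{w'}$, we have $\tau(P_{u'},G)=\tau(P_u,G)$.
\item[(b)] Every subset of $P_{u'}$ that hits $H_{w'}$ also hits $H_w$, and $\tau(u',w')=\tau(u,w)$.
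\item[(c)] If $\tau(u,w)<\infty$, then $H_w\setminus H_{w'}$ is a union of $O(\log n)$ runs, each of which is $P_u$-simple.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider one pruning step, applied to an intermediate pair $(\bar u,\bar w)$. Note that $P_{u'}\subseteq P_{\bar u}\subseteq P_u$ and $H_{w'}\subseteq H_{\bar w}\subseteq H_w$.

Suppose the step discards points. In a hitting set for any $G\subseteq H_{\bar w}$, we can replace all discarded points by the one point given by Lemma~\ref{lem:exchange}. So the step preserves the optimum of every such $G$. This proves (a).

Suppose the step discards lines. A subset of $P_{\bar u}$ that hits the retained lines contains a point that hits the line $g$ of Lemma~\ref{lem:exchange}, and this point hits all discarded lines. So the step does not change which subsets of $P_{\bar u}$ are hitting sets. Together with the previous paragraph, this proves (b).

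Finally, if $\tau(u,w)$ is finite, then so is $\tau(\bar u,\bar w)$. Some point of $P_{\bar u}$ then hits $g$, so the lines discarded in the step form a $P_u$-simple run. There are $O(\log n)$ steps, which proves (c). \qed
\end{proof}

\subsection{The approximation ratio}

\begin{lemma}\label{lem:ratio}
For every pair, $\wit(u,w)$ is computed correctly, and $A(u,w)=\infty$ if and only if $\tau(u,w)=\infty$. In the finite case, $\sol(u,w)$ hits $H_w$ and
\[
A(u,w)\le(1+1/K)^{\hgt(w)}\,\tau(u,w).
\]
\end{lemma}
\begin{proof}
We use induction on $|P_u|+|H_w|$. The claim is clear for a pair of leaves. If a pruning rule applies, it follows from the claim for the core and Lemma~\ref{lem:core}(b), since pruning does not increase the height of the second node.

Let $(u,w)$ be critical. The witness is correct because $P_u=P_{u_L}\cup P_{u_R}$. If the greedy algorithm finishes or gets stuck, then $A(u,w)=\tau(u,w)$ by Observation~\ref{obs:greedy}. Otherwise $\tau(u,w)>K$. The value $\tau(u,w)$ is finite if and only if $\tau(u,w_L)$ and $\tau(u,w_R)$ are both finite, which by induction holds if and only if $A(u,w)$ is finite. In that case the union of the two solutions hits $H_w$, and Observation~\ref{obs:greedy} gives
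\[
A(u,w)\le(1+1/K)^{\hgt(w)-1}\bigl(\tau(u,w)+1\bigr)\le(1+1/K)^{\hgt(w)}\,\tau(u,w). \eqno\squareforqed
\]
\end{proof}

Since $(1+1/K)^{\eta}\le e^{\eps/2}\le1+\eps$, the solution of the pair of roots has size at most $(1+\eps)\opt$.

\paragraph{\bf Arbitrary half-planes.}
We now derive Corollary~\ref{cor:general} from Theorem~\ref{thm:approx}. Let $\opt^-$ and $\opt^+$ be the optima for the lower and the upper half-planes alone. Each is at most $\opt$, and $\opt$ is finite if and only if both are. In that case,
\begin{equation}\label{eq:two}
\opt\le\opt^-+\opt^+\le\opt+2 .
\end{equation}
For the second inequality, take an optimal hitting set. The vertices of its lower hull hit all lower half-planes, the vertices of its upper hull hit all upper half-planes, and the two hulls share at most two vertices.

We run two copies of the data structure with parameter $\eps/6$, one of them on the input reflected in the $x$-axis, and take the union of their solutions. By~\eqref{eq:two}, its size is at most $\opt+2+(\eps/3)\opt$. This is at most $(1+\eps)\opt+2$, and it is at most $2\,\opt$ when $\opt\ge3$. When $\opt\le2$, each copy has additive error less than $1$ and is therefore exact. The size is then at most $2\,\opt$ as well.

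\section{Algorithm implementation}
\label{sec:implement}

The data of the critical pairs is kept in a balanced search tree keyed by the identifiers of the two nodes. The witness or the solution size of any pair can then be obtained in $O(\log n)$ time, by computing its core and doing one lookup. The next lemma is the reason that updates are cheap.

\begin{lemma}\label{lem:few}
Each node of either tree belongs to $O(\log n)$ critical pairs, and these can be listed in $O(\log n)$ time.
\end{lemma}
\begin{proof}
Fix an internal node $u\in T_P$. The interval $(s_{\min}(w),s_{\max}(w))$ of a node $w\in T_H$ contains the intervals of its two children, and those are disjoint. So the nodes whose intervals contain $\beta(u)$ form a path that starts at the root, if there are any. Every $w$ with $(u,w)$ critical lies on this path, and we test each in $O(1)$ time. For a fixed internal node $w$, the same argument applies to $\xi(w)$ and the intervals $(x_{\min}(u),x_{\max}(u))$ in $T_P$. \qed
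\end{proof}

The following nested binary search is standard; see~\cite{OvL} for a faster method.

\begin{lemma}\label{lem:cross}
The value $\xi(w)$ or $\beta(u)$ of an internal node can be computed in $O(\log^2 n)$ time from the values stored at its descendants.
\end{lemma}
\begin{proof}
For a proper descendant $v$ of $w$ and a number $x$, we can find a line attaining $E_v(x)$ in $O(\log n)$ time. We descend from $v$, and at each internal node $v'$ go right if $x\le\xi(v')$ and left otherwise.

We run this descent from $w_L$ and from $w_R$ for the unknown number $x=\xi(w)$. Since $E_{w_L}-E_{w_R}$ is strictly decreasing, $\xi(w)\le\xi(v')$ holds if and only if $E_{w_L}(\xi(v'))\le E_{w_R}(\xi(v'))$. So each of the $O(\log n)$ comparisons takes $O(\log n)$ time. The two lines found cross at $x=\xi(w)$.

The function $F_u$ is the lower envelope of the lines $s\mapsto y(p)-s\,x(p)$ for $p\in P_u$. So $\beta(u)$ is computed in the same way, with left and right exchanged. \qed
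\end{proof}

We regard a node whose subtree is changed by an update as destroyed and replaced by a {\em new} node. An update thus destroys and creates $O(\log n)$ nodes, all in one tree. Whether $(u,w)$ is critical, and whether its stored data is valid, depends only on the subtrees of $u$ and $w$. Hence only pairs with a new node need to be computed.

\begin{lemma}\label{lem:witness}
The two trees and the witnesses of all critical pairs can be maintained in $O(\log^3 n)$ worst-case time per update.
\end{lemma}
\begin{proof}
We update the tree, remove the pairs of the destroyed nodes, and compute $\beta$ or $\xi$ for the new nodes bottom-up by Lemma~\ref{lem:cross}. By Lemma~\ref{lem:few}, $O(\log^2 n)$ critical pairs contain a new node. We process them in increasing order of $|P_u|+|H_w|$. When $(u,w)$ is processed, the cores of $(u_L,w)$ and $(u_R,w)$ have a smaller sum, so their witnesses are available. Each pair takes $O(\log n)$ time. \qed
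\end{proof}

The witnesses tell us whether the run $H_w$ of a tree node is $P_u$-simple. The greedy algorithm needs the same test for arbitrary runs, which we obtain by building temporary nodes.

\begin{lemma}\label{lem:next}
Given $u\in T_P$ and $h\in H$, the structure of Lemma~\ref{lem:witness} finds $\nxt_{P_u}(h)$ in $O(\log^3 n)$ time, together with a point of $P_u$ that hits the lines passed over.
\end{lemma}
\begin{proof}
A {\em temporary node} $z$ has two children, each a node of $T_H$ or an earlier temporary node, such that the run of the right child immediately follows that of the left child. The height of $z$ will always be $O(\log n)$. The pruning rules, Lemmas~\ref{lem:exchange}, \ref{lem:core} and~\ref{lem:cross}, and the case of a fixed $w$ in Lemma~\ref{lem:few} use nothing else about the subtree of a line node. So they apply to $z$.

To create $z$, we compute $\xi(z)$ and list the $O(\log n)$ nodes $u'\in T_P$ for which $(u',z)$ is critical. We then compute $\wit(u',z)$ for these nodes from the deepest to the highest, as in Lemma~\ref{lem:witness}. This takes $O(\log^2 n)$ time in total.

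The search maintains a node $z$, initially empty, such that $H_z$ is a $P_u$-simple run that starts at $h$. To {\em try} a node $v\in T_H$ whose run follows $H_z$, we create a temporary node $z'$ with children $z$ and $v$, or set $z'=v$ if $z$ is empty. The try succeeds if $\wit(u,z')$ is not nil, and in that case we set $z=z'$.

We split the lines from $h$ onward into the runs of $O(\log n)$ nodes of $T_H$, and try these nodes from left to right. If all tries succeed, the answer is the sentinel. Otherwise, let $v$ be the first node that fails. While $v$ is internal, we try $v_L$, and replace $v$ by $v_R$ on success and by $v_L$ on failure. Throughout this descent, $H_v$ immediately follows $H_z$, and $H_z\cup H_v$ is not $P_u$-simple. So the leaf reached is $\nxt_{P_u}(h)$. If $z$ is not empty, the required point is $\wit(u,z)$.

There are $O(\log n)$ tries. Each temporary node has a node of $T_H$ as its right child, so all heights are $O(\log n)$. At the end we discard the temporary nodes and their data. \qed
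\end{proof}

\paragraph{\bf Updating the solutions.}
After the update of Lemma~\ref{lem:witness}, we go through the same $O(\log^2 n)$ critical pairs again, in the same order. For each, we perform at most $K$ greedy steps by Lemma~\ref{lem:next}. For a composite solution we also read $A(u,w_L)$ and $A(u,w_R)$, whose cores have a smaller sum and are up to date. The total time is $O(K\log^5 n)=O(\eps^{-1}\log^6 n)$.

The explicit list of $(u,w)$ is kept sorted and has at most $|H_w|$ points. Since $\sum_w|H_w|=O(n\log n)$, Lemma~\ref{lem:few} bounds the space by $O(n\log^2 n)$.

\paragraph{\bf Answering queries.}
The size of the solution is recorded after each update. To report the solution, we unfold composite solutions recursively, starting from the core of the pair of roots. The recursion tree is binary, each of its nodes costs $O(\log n)$ time, and each of its leaves contributes at least one point.

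To find the multiplicity of a point $p$, we run the same recursion but abandon every pair $(u,w)$ with $p\notin P_u$. No pair occurs twice in the recursion, because the second nodes of its pairs are distinct. Only $O(\log n)$ nodes $u$ have $p\in P_u$. So by Lemma~\ref{lem:few}, we expand or search $O(\log^2 n)$ critical pairs, in $O(\log n)$ time each. This completes the proof of Theorem~\ref{thm:approx}.

\section{The exact algorithm}
\label{sec:exact}

By Lemma~\ref{lem:next}, the greedy algorithm finds an optimal solution in $O(\opt\cdot\log^3 n)$ time. To obtain the value $\opt$ faster, we precompute shortcuts for small critical pairs.

\begin{theorem}\label{thm:exact}
For points and lower half-planes under insertions and deletions, $\opt$ can be maintained deterministically in $O(n\log^2 n)$ space and $O(\sqrt n\log^5 n)$ worst-case time per update. When $\opt$ is finite, an optimal hitting set can be reported in $O(\opt\cdot\log^3 n)$ time.
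\end{theorem}
\begin{proof}
We maintain the structure of Theorem~\ref{thm:approx} with $\eps=1$, which tells us whether $\opt$ is finite and supports Lemma~\ref{lem:next}. Let $B=\lceil\sqrt n\,\rceil$.

Every critical pair $(u,w)$ with $|H_w|\le B$ also stores a table. For $h\in H_w$, consider the longest sequence $h=h_0,h_1,\ldots,h_c$ of distinct lines of $H_w$ with $h_{i+1}=\nxt_{P_u}(h_i)$. The table entry of $h$ is $(h_c,c)$. The table depends only on $P_u$ and $H_w$. It can be filled from the last line to the first with $|H_w|$ calls to Lemma~\ref{lem:next}. An update requires $O(\log^2 n)$ new tables, so it takes $O(B\log^5 n)$ time. The space bound follows as for the explicit lists.

Suppose that $\opt$ is finite after an update. We compute it by simulating the greedy algorithm for $(P,H)$. Call a node of $T_H$ a {\em block} if it is a maximal node with at most $B$ leaves. Since $T_H$ is weight-balanced, a block other than the root has $\Omega(B)$ leaves. So the blocks partition $H$ into $O(n/B)$ runs.

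Let the current line $h$ of the simulation lie in a block $w$. Let $(u',w')$ be the core of the pair formed by the root of $T_P$ and $w$. If $(u',w')$ is critical and $h\in H_{w'}$, we read the entry $(h_c,c)$ of $h$ in the table of $(u',w')$, move to $h_c$, and count $c$ steps. Then, in every case, we perform one {\em ordinary} step by Lemma~\ref{lem:next} and count it.

The jump is correct. Indeed, by Lemma~\ref{lem:core}(a), a run contained in $H_{w'}$ is $P$-simple if and only if it is $P_{u'}$-simple. Hence, for $g\in H_{w'}$, the line $\nxt_P(g)$ lies in $H_{w'}$ if and only if $\nxt_{P_{u'}}(g)$ does, and then the two are equal. By Observation~\ref{obs:greedy}, the final count is $\opt$.

It remains to bound the number of ordinary steps that start in the block $w$. As $\opt$ is finite, the simulation is never stuck. So the ordinary step after a jump leaves $H_{w'}$. If the core is a pair of leaves, $H_{w'}$ is a single line. In both cases, at most one ordinary step starts in $H_{w'}$. By Lemma~\ref{lem:core}(c), the rest of $H_w$ consists of $O(\log n)$ runs that are $P$-simple, and a step that starts in such a run leaves it. So $O(\log n)$ ordinary steps start in each block, and the simulation takes $O((n/B)\log^4 n)$ time. \qed
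\end{proof}

Applying the theorem separately to the lower and the upper half-planes, and using~\eqref{eq:two}, gives the following.

\begin{corollary}\label{cor:general2}
For arbitrary half-planes, a number between $\opt$ and $\opt+2$ can be maintained in $O(\sqrt n\log^5 n)$ worst-case time per update. A hitting set of at most that size can be reported in $O(\opt\cdot\log^3 n)$ time.
\end{corollary}

\section{Lower bounds}
\label{sec:lower}

In the OMv problem, we are given a Boolean $k\times k$ matrix $M$, and then $k$ Boolean vectors $v$ one at a time. Each Boolean product $Mv$ must be output before the next vector arrives. The {\em OMv conjecture}~\cite{HKNS} states that no randomized algorithm with error probability at most $1/3$ does this in $O(k^{3-\delta})$ total time, for any constant $\delta>0$. Refutations of several other fine-grained hypotheses were announced in 2026, but to our knowledge this one remains open; see~\cite{AASW}.

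Our construction forces a sequence of choices to be equal by means of a chain of inequalities. This device is familiar from grid tiling reductions~\cite{MS}.

\subsection{The construction}

Fix an integer $r\ge 1$ and let $L=10r$. For an integer $c$, an index $i\in[1,r]$ and a bit $m$, let $p(c,i,m)$ be the point with
\[
x=Lc+2i,\qquad y=x^2-(2i)^2+m .
\]
We say that it has {\em cluster} $c$, {\em index} $i$ and {\em bit} $m$. We use two kinds of lines. For an integer $a$ and a bit $m'$, let
\[
t_{a,m'}(x)=x^2-(x-La)^2+m' .
\]
For integers $a<b$ and $j\in[1,r+1]$, with $d=2j-1$, let
\[
\lambda_{a,b,j}(x)=x^2-(x-La-d)(x-Lb-d)-d^2 .
\]
The quadratic terms cancel, so these are indeed lines.

\begin{lemma}\label{lem:gadget}
Let $p=p(c,i,m)$.
\begin{enumerate}
\item The point $p$ is on or below $t_{a,m'}$ if and only if $c=a$ and $m\le m'$.
\item The point $p$ is not on $\lambda_{a,b,j}$. It is below this line if and only if $a<c<b$, or $c=a$ and $i\ge j$, or $c=b$ and $i<j$.
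\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=2i$ and $x=Lc+e$. The signed height of $p$ above $t_{a,m'}$ is $m-m'-e^2+(x-La)^2$. For $c=a$ this equals $m-m'$. For $c\ne a$ it is at least $-1-4r^2+64r^2>0$.

The signed height of $p$ above $\lambda_{a,b,j}$ is
\[
\Delta=m-e^2+d^2+(x-La-d)(x-Lb-d).
\]
With $D=L(b-a)$, we get
\[
\Delta=m-(e-d)(D+2d)\ \text{ for } c=a,\qquad \Delta=m+(e-d)(D-2d)\ \text{ for } c=b .
\]
Here $D\pm2d\ge4r$, and $e-d$ is an odd integer that is positive exactly when $i\ge j$. This settles these two cases. For any other $c$, both factors of the product in $\Delta$ have absolute value at least $8r$, because $|e-d|<2r$. Since $|m-e^2+d^2|\le10r^2$, the product determines the sign of $\Delta$. It is negative exactly when $a<c<b$. \qed
\end{proof}

Let $M$ be a Boolean matrix with $r$ rows and $k\ge2$ columns, and let $v\in\{0,1\}^k$. The instance $I(M,v)$ consists of
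\begin{itemize}
\item the points $p(a,i,M[i,a])$ for $1\le a\le k$ and $1\le i\le r$;
\item the half-planes below $t_{a,1-v_a}$ for $1\le a\le k$;
\item the half-planes below $\lambda_{a,a+1,j}$ for $1\le a<k$ and $2\le j\le r$.
\end{itemize}
It has $O(rk)$ objects, described by integers of $O(\log(rk))$ bits. Changing $v$ takes at most $2k$ updates.

\begin{lemma}\label{lem:chain}
Every hitting set of $I(M,v)$ has a point in each of the $k$ clusters. A set with exactly one point in each cluster, of indices $i_1,\ldots,i_k$, is a hitting set if and only if $i_1\ge i_2\ge\cdots\ge i_k$ and $M[i_a,a]\,v_a=0$ for all $a$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:gadget}. The half-plane below $t_{a,1-v_a}$ is hit only by points of cluster $a$, and the point of index $i_a$ hits it if and only if $M[i_a,a]\le1-v_a$. The half-plane below $\lambda_{a,a+1,j}$ is missed by the chosen points if and only if $i_a<j\le i_{a+1}$. Some $j\in[2,r]$ satisfies this if and only if $i_a<i_{a+1}$. \qed
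\end{proof}

\subsection{The reductions}

\begin{theorem}\label{thm:lower}
Assume the OMv conjecture, and fix constants $\delta>0$ and $t\in\{0,1,2,\ldots\}$. For points and lower half-planes, neither of the following exists, even with randomization and amortization:
\begin{enumerate}
\item a data structure that reports a number in $[\opt,\opt+t]$ and takes $O(n^{1/2-\delta})$ time per update and size query;
\item a data structure that, given $\eps$, reports a number in $[\opt,(1+\eps)\opt]$ and takes $O(\eps^{-1+\delta}\log^{O(1)}n)$ time per update and size query.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a $k\times k$ matrix, append a row of zeros to obtain $M$, so that $r=k+1$. The extra row makes every instance below feasible. Build $I(M,0)$ with $O(k^2)$ insertions. When a vector $v$ arrives, change the instance to $I(M,v)$.

To compute $(Mv)_i$, insert the half-planes below $\lambda_{0,1,i+1}$ and $\lambda_{k,k+1,i}$. Clusters $0$ and $k+1$ are empty. So by Lemma~\ref{lem:gadget}, a hitting set of size $k$ must now also satisfy $i_1\le i$ and $i_k\ge i$. By Lemma~\ref{lem:chain}, this forces $i_1=\cdots=i_k=i$. Hence $\opt=k$ if $(Mv)_i=0$, and $\opt\ge k+1$ otherwise. We make a size query and delete the two half-planes.

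Over all $k$ vectors, this takes $O(k^2)$ operations on an instance of size $n=O(k^2)$. For $t=0$, the first data structure would solve OMv in $O(k^{3-2\delta})$ time. With $\eps=1/(2k)$, the second one distinguishes $\opt=k$ from $\opt\ge k+1$, and would solve OMv in $O(k^{3-\delta}\log^{O(1)}k)$ time. If a query may err with bounded probability, we take a majority vote over $O(\log k)$ independent copies of the data structure.

For $t>0$, use $t+1$ copies of the construction. In copy $q=0,\ldots,t$, add $q(k+1)$ to all cluster numbers of the points and the lines. The clusters whose numbers are multiples of $k+1$ stay empty, so each half-plane is hit only by points of its own copy. Thus $\opt$ is either $(t+1)k$ or at least $(t+1)k+t+1$, and an additive error of $t$ still distinguishes the two cases. \qed
\end{proof}

The case $t=2$ shows that the exponent in Corollary~\ref{cor:general2} is optimal as well. We finish with two reductions for arbitrary half-planes. {\em Hopcroft's problem} asks whether any of $N$ given points lies on any of $N$ given lines. The best bound that we know for it is $O(N^{4/3})$~\cite{CZ}.

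\begin{proposition}\label{prop:general}
Consider a data structure for arbitrary half-planes that takes time $T(n)$ per update and size query.
\begin{enumerate}
\item If it reports a number in $[\opt,2\,\opt)$ whenever $1\le\opt<\infty$, and $\infty$ when $\opt=\infty$, then Hopcroft's problem can be solved in $O(N\cdot T(N+2)+N\log N)$ time.
\item If it reports $\opt$, then any $r$ vectors in $\{0,1\}^k$ can be preprocessed in $O(rk\cdot T(O(rk)))$ time, so that we can decide in $O(k\cdot T(O(rk)))$ time whether one of them is orthogonal to a query vector.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first part, handle vertical lines by sorting, and insert the $N$ points. For each remaining line, insert the two closed half-planes that it bounds, make a size query, and delete them. The line contains a point if and only if $\opt=1$, that is, if and only if the reported number is less than $2$.

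For the second part, let the vectors be the rows of $M$, where we may assume $k\ge2$. Add to $I(M,v)$ the half-planes {\em above} $\lambda_{1,k,j}$ for $2\le j\le r$. By Lemma~\ref{lem:gadget}, a choice of one point per cluster misses the $j$th of them if and only if $i_k<j\le i_1$. So it hits all of them if and only if $i_1\le i_k$. By Lemma~\ref{lem:chain}, a hitting set of size $k$ then has $i_1=\cdots=i_k$, and one exists if and only if some row of $M$ is orthogonal to $v$. A query vector costs $O(k)$ updates and one size query. \qed
\end{proof}

In particular, an exact structure with $T(n)=O(n^{1-\delta})$ would answer orthogonal vector queries in $O(r^{1-\delta/2})$ time in every dimension $k\le r^{\delta/4}$. We state this only as a reduction and attach no hardness conjecture to it.

\begin{thebibliography}{99}

\bibitem{AASW}
A.~Abboud, S.~Akmal, R.~Safier, and N.~Wallheimer.
Lower bounds for structured OMv, APSP, and triangle detection.
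arXiv:2611.39095, 2026.

\bibitem{ACSXX}
P.~K. Agarwal, H.-C. Chang, S.~Suri, A.~Xiao, and J.~Xue.
Dynamic geometric set cover and hitting set.
{\em ACM Transactions on Algorithms}, 18(4):40:1--40:37, 2022.

\bibitem{CH}
T.~M. Chan and Q.~He.
More dynamic data structures for geometric set cover with sublinear update time.
In {\em Proc. SoCG}, 2021. arXiv:2103.07857.

\bibitem{CHSX}
T.~M. Chan, Q.~He, S.~Suri, and J.~Xue.
Dynamic geometric set cover, revisited.
In {\em Proc. SODA}, 2022. arXiv:2111.01196.

\bibitem{CZ}
T.~M. Chan and D.~W. Zheng.
Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees.
In {\em Proc. SODA}, 2022.

\bibitem{GP}
P.~Gawrychowski and K.~Pokorski.
Sublinear dynamic interval scheduling (on one or multiple machines).
In {\em Proc. ICALP}, 2022.

\bibitem{HKNS}
M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak.
Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture.
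In {\em Proc. STOC}, 2015.

\bibitem{KLRSW}
A.~Khan, A.~Lonkar, S.~Rahul, A.~Subramanian, and A.~Wiese.
Online and dynamic algorithms for geometric set cover and hitting set.
In {\em Proc. SoCG}, 2023. arXiv:2303.09524.

\bibitem{LW24}
G.~Liu and H.~Wang.
Unweighted geometric hitting set for line-constrained disks and related problems.
In {\em Proc. MFCS}, 2024. Full version: arXiv:2407.00331.

\bibitem{LW25}
G.~Liu and H.~Wang.
An optimal algorithm for half-plane hitting set.
In {\em Proc. SOSA}, 2025. arXiv:2501.02195.

\bibitem{MS}
D.~Marx and A.~Sidiropoulos.
The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems.
In {\em Proc. SoCG}, 2014.

\bibitem{NR}
J.~Nievergelt and E.~M. Reingold.
Binary search trees of bounded balance.
{\em SIAM Journal on Computing}, 2(1):33--43, 1973.

\bibitem{Ov}
M.~H. Overmars.
{\em The Design of Dynamic Data Structures}.
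LNCS 156, Springer, 1983.

\bibitem{OvL}
M.~H. Overmars and J.~van Leeuwen.
Maintenance of configurations in the plane.
{\em Journal of Computer and System Sciences}, 23(2):166--204, 1981.

\bibitem{WX}
H.~Wang and J.~Xue.
Algorithms for halfplane coverage and related problems.
In {\em Proc. SoCG}, 2024.

\end{thebibliography}

\end{document}
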